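\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\rem}{\medskip\noindent{\bf Remark. }}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\exc}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\wto}{\stackrel{w}{\to}}
\newcommand{\pto}{\stackrel{p}{\to}}

\begin{document}

\title{The degree profile of P\'olya trees: sharp threshold and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the nodes of degree $d$ in each level of a random P\'olya tree of size $n$, where $d$ may depend on $n$ in any way. For fixed $d$, Gittenberger and Kraus proved that the normalized profile converges to Brownian excursion local time. We show that this convergence holds if and only if $\rho^d\sqrt n/\log n\to\infty$, where $\rho\approx0.338$ is the singularity of the tree function. In this range one local time approximates all the profiles simultaneously, with an error of order $(\log n/(\rho^d\sqrt n))^{1/2}$, and no coupling achieves a smaller order. We also determine the maximum of the profile beyond the threshold and the second order fluctuations within a level.
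\end{abstract}

\maketitle

\section{Introduction}

The profile of a rooted tree records how many nodes lie at each distance from the root. For conditioned Galton--Watson trees, Drmota and Gittenberger \cite{DG97} proved that the rescaled profile converges to the local time of a Brownian excursion. Probabilistic treatments are due to Kersting \cite{Ke} and to Pitman \cite{Pi}, who derived a stochastic differential equation for the limit from a Markov chain of level sizes. For the width of labelled trees, that is, the maximum of the profile, Chassaing and Marckert \cite{CM} obtained error bounds by strong approximation.

P\'olya trees are not conditioned Galton--Watson trees, but their profile has the same limit \cite{DG10}. A structural explanation of this similarity was found by Panagiotou and Stufler \cite{PS}: a random P\'olya tree is a large Galton--Watson tree with small forests attached. They deduced the metric scaling limit and tail bounds for height and width. The decomposition was studied further by Gittenberger, Jin and Wallner \cite{GJW}.

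The total number of nodes of a given degree in P\'olya trees was first studied by Robinson and Schwenk \cite{RS}, and Gittenberger \cite{Gi} described its phase transition when the degree grows with the size. For Galton--Watson trees there are now general limit theorems for the total number of occurrences of a rare pattern, see \cite{BHJ,KV}. The distribution of the nodes of degree $d$ over the levels was examined by Drmota \cite{Dr} for Galton--Watson trees and by Gittenberger and Kraus \cite{GK} for P\'olya trees. The paper \cite{GK} is our starting point. Its main theorem states that, for fixed $d$, the degree profile converges weakly to excursion local time. It also shows that the counts of two fixed degrees in one level have correlation tending to $1$.

This leaves two questions, which to our knowledge have not been answered: for which degrees $d=d(n)$ does the limit theorem hold, and how fast is the convergence? We find the exact range of degrees and, throughout this range, the exact order of the error in probability.

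The proofs use the decomposition of \cite{PS} and the Markov descriptions of \cite{Pi}. The main step is a coupling in which the level sizes are steered towards the local time by a weak feedback, which is afterwards removed by an entropy estimate. The idea of adding a control and paying for it by a change of measure comes from the theory of generalized couplings for stochastic equations, see \cite{HMS,KS}. The logarithm in the threshold has the same origin as the one in the Erd\H os--R\'enyi law of large numbers \cite{ER}.

\subsection*{Plan of the paper}
Section~\ref{sec:2} contains the results and the probabilistic model. In Section~\ref{sec:3} we write the difference between the degree profile and a multiple of the full profile as a sum of centred variables and derive \emph{a priori} bounds. The coupling is constructed in Section~\ref{sec:4}. Section~\ref{sec:5} analyses the levels with the largest deviations and shows that range and rate are optimal. The last section treats the fluctuations within one level.

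\section{Results and Notation}\label{sec:2}

\subsection{Preliminaries}

P\'olya trees are rooted trees considered up to isomorphism. As in \cite{GK} they are regarded as planted, so the degree of every node, including the root, is one more than its number of children. By the work of P\'olya and Otter (see \cite{Ot} and \cite[VII.5]{FS}), their generating function $y(x)=\sum y_nx^n$ has radius of convergence $\rho\approx0.3383219$, and
\begin{equation}\label{tree}
y(x)=x\exp\Big(\sum_{i\ge1}\frac{y(x^i)}i\Big),\qquad
1-y(x)\sim b\sqrt{\rho-x}\quad(x\uparrow\rho),\qquad
y_n\rho^n\sim\frac{b\sqrt\rho}{2\sqrt\pi}\,n^{-3/2},
\end{equation}
with $b\approx2.6811266$. Let $P^{(d)}(x)$ count the trees whose root has degree $d$, and let $D^{(d)}(x)$ count all trees weighted by their number of nodes of degree $d$. Marking these nodes in \eqref{tree} and differentiating gives the equation of \cite{RS},
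\begin{equation}\label{RS}
D^{(d)}(x)=P^{(d)}(x)+y(x)\sum_{i\ge1}D^{(d)}(x^i).
\end{equation}
We set
\[
\beta=\frac{b^2\rho}2,\qquad p_d=P^{(d)}(\rho),\qquad
\mu_d=\frac1\beta\Big(p_d+\sum_{i\ge2}D^{(d)}(\rho^i)\Big).
\]
Then $\mu_d$ is the limiting proportion of nodes of degree $d$, and $\mu_d\asymp\rho^d$ (see Lemma~\ref{l:block}).

\subsection{Main results}

Take a uniformly random P\'olya tree of size $n$. Let $L_n(k)$ be the number of its nodes in level $k$ and $L_n^{(d)}(k)$ the number of those having degree $d$. Both are extended to real arguments by linear interpolation, and their maxima are denoted by $W_n$ and $W_n^{(d)}$. Let $l$ be the local time (occupation density) of a standard Brownian excursion, and put
\[
\lambda=\lambda_{n,d}=\mu_d\sqrt n,\qquad
\ell_n^{(d)}(t)=\frac{L_n^{(d)}(t\sqrt n)}{\lambda_{n,d}},\qquad
\ell(t)=\frac{\sqrt\beta}2\,l\Big(\frac{\sqrt\beta}2\,t\Big),\qquad \ell^*=\max_t\ell(t).
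\]
We write $\|\cdot\|$ for the supremum norm on $[0,\infty)$, and whp for ``with probability tending to $1$ as $n\to\infty$''.

\begin{thm}\label{t:threshold}
Let $d=d(n)$ be any sequence of positive integers. Then $\ell_n^{(d)}\wto\ell$ in $C[0,\infty)$ if and only if
\begin{equation}\label{range}
\frac{\lambda_{n,d}}{\log n}\to\infty,\qquad\text{that is,}\qquad
\frac{\log n-2\log\log n}{2\log(1/\rho)}-d\to+\infty .
\end{equation}
\end{thm}

\rem For constant $d$ this is \cite[Theorem 1]{GK}. That theorem is not used in our proofs.

\begin{thm}\label{t:rate}
There are absolute constants $K,c>0$ with the following properties.
\begin{itemize}
\item[(a)] For each $n$ the tree and $\ell$ can be coupled in such a way that whp
\[
\|\ell_n^{(d)}-\ell\|\le K\bigg(\sqrt{\frac{\ell^*\log n}{\lambda_{n,d}}}+\frac{\log n}{\lambda_{n,d}}\bigg)
\qquad\text{simultaneously for all }d\ge1 .
\]
\item[(b)] If $d=d(n)$ satisfies \eqref{range}, then for every sequence of couplings whp
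\[
\|\ell_n^{(d)}-\ell\|\ge c\sqrt{\frac{\ell^*\log n}{\lambda_{n,d}}}.
\]
\end{itemize}
\end{thm}

In particular, the optimal rate for fixed $d$ is $n^{-1/4}\sqrt{\log n}$. We do not determine the best constants in Theorem~\ref{t:rate}. We do obtain the exact constant when the degree profile is compared with the full profile of the same tree. Let
\[
R_n^{(d)}(k)=L_n^{(d)}(k)-\mu_dL_n(k).
\]
In \eqref{sigma} below we define covariances $\sigma_{d,d'}$. The numbers $\sigma_d^2=\sigma_{d,d}$ are positive and satisfy $\sigma_d^2\sim\mu_d$ as $d\to\infty$.

\begin{thm}\label{t:max}
If $d=d(n)$ satisfies \eqref{range}, then for either choice of sign
\[
\frac{\max_k\big(\pm R_n^{(d)}(k)\big)}{\sigma_d\sqrt{W_n\log n}}\pto1 .
\]
\end{thm}

\rem For bounded $d$, the proof of Theorem~\ref{t:rate}(b) uses points between consecutive levels. Theorem~\ref{t:max} shows that an error of the same order is forced at the levels themselves if one process is to approximate both $L_n$ and $L_n^{(d)}/\mu_d$.

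\medskip
The next theorem describes how convergence breaks down. For $\gamma,w>0$ let $\Phi_\gamma(w)$ be the unique solution $u>w$ of $u\log(u/w)-u+w=1/(2\gamma)$.

\begin{thm}\label{t:width}
Let $d=d(n)$.
\begin{itemize}
\item[(a)] If $\lambda/\log n\to\gamma\in(0,\infty)$, then $W_n^{(d)}/\lambda-\Phi_\gamma(W_n/\sqrt n)\pto0$, and $W_n^{(d)}/\lambda\wto\Phi_\gamma(\ell^*)$.
\item[(b)] If $\lambda=o(\log n)$ and $|\log\lambda|=o(\log n)$, then
$W_n^{(d)}\,\log(\lambda^{-1}\log n)/\log n\pto1/2$.
\item[(c)] If $\lambda\le n^{-\alpha}$ for a fixed $\alpha>0$, then whp $W_n^{(d)}$ is at most a constant depending on $\alpha$.
\end{itemize}
\end{thm}

Finally, we look at a single level. The following theorem identifies the fluctuations behind the asymptotically perfect correlation found in \cite{GK}.

\begin{thm}\label{t:level}
Fix $t>0$ and let $k=\lfloor t\sqrt n\rfloor$. The following limits hold jointly with $L_n(k)/\sqrt n\wto\ell(t)$, and the Gaussian variables in them are independent of $\ell(t)$.
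\begin{itemize}
\item[(a)] For fixed distinct degrees $d_1,\dots,d_h$ we have $n^{-1/4}(R_n^{(d_i)}(k))_{i\le h}\wto\sqrt{\ell(t)}\,(G_i)_{i\le h}$, where $(G_i)$ is centred Gaussian with the nonsingular covariance matrix $(\sigma_{d_i,d_j})$.
\item[(b)] If $d=d(n)$ and $\lambda\to\infty$, then $R_n^{(d)}(k)/(\sigma_dn^{1/4})\wto\sqrt{\ell(t)}\,G$, with $G$ standard normal.
\item[(c)] If $\lambda\to\lambda_0\in[0,\infty)$, then $L_n^{(d)}(k)$ converges to a variable which, given $\ell(t)$, is Poisson with mean $\lambda_0\ell(t)$.
\end{itemize}
\end{thm}

\rem By (b), convergence at a given level needs only $\lambda\to\infty$. So there is a window of about $\log\log n/\log(1/\rho)$ degrees in which the profile converges at each given level but not as a process.

\subsection{Description of the problem with a marked branching process}

Let $\xi$ be Poisson with mean $1$. Independently, let $F$ be the random forest which contains, for every $i\ge2$ and every P\'olya tree $\tau$, a batch of $i\,\Pi_{i,\tau}$ copies of $\tau$. Here the $\Pi_{i,\tau}$ are independent Poisson variables with means $\rho^{i|\tau|}/i$.

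The \emph{core} $\cC$ is a Galton--Watson tree whose nodes carry independent copies $(\xi_v,F_v)$ of $(\xi,F)$, called \emph{marks}; the node $v$ has $\xi_v$ children in $\cC$. Joining the roots of $F_v$ to $v$, for every $v$, produces a tree $\cT$. This is the Boltzmann sampler of \cite[Section 4]{PS} without degree restrictions, and $\PP(\cT=\tau)=\rho^{|\tau|}$ for every P\'olya tree $\tau$. Hence $\cT$ is uniform under $\PP_n=\PP(\,\cdot\mid|\cT|=n)$, and by \eqref{tree} every event $E$ satisfies
\begin{equation}\label{crude}
\PP_n(E)\le Cn^{3/2}\,\PP(E,\ |\cT|=n).
\end{equation}
The forests are independent of the core. Therefore, under $\PP_n$ and given $|\cC|$, the core is a Poisson Galton--Watson tree conditioned on its size, that is, the shape of a uniform rooted labelled tree.

Let $q(z,r)$ be the probability that $z$ independent copies of $\cT$ have total size $r$. By \eqref{tree} and Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL},
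\begin{equation}\label{llt}
\sup_r\big|z^2q(z,r)-\varphi(r/z^2)\big|\to0\quad(z\to\infty),\qquad\text{and hence}\qquad q(z,r)\le Cz^{-2}.
\end{equation}
Here $\varphi$ is the density of a one-sided stable law of index $1/2$. It is bounded, continuous and positive on $(0,\infty)$.

\subsection{Notations}

The \emph{block} of a core node $v$ consists of $v$ and $F_v$, and $\zeta_v$ is its size. Let $N_j(v)$ be the number of nodes of the block at distance $j$ from $v$, and $N_j^{(d)}(v)$ the number of those having degree $d$ in $\cT$. These are functions of the mark of $v$, and we omit $v$ for a generic mark. Note that $N_0^{(d)}$ is a Bernoulli variable with mean $p_d$.

Let $V_k$ be level $k$ of the core, with $V_k=\emptyset$ for $k<0$, and set
\[
Z_k=|V_k|,\qquad Z^*=\max_kZ_k,\qquad J=\lceil\log^2n\rceil,\qquad \bar Z_k=\max_{0\le j\le J}Z_{k-j}.
\]
The $\sigma$-field $\cF_k$ is generated by the marks in the levels less than $k$, so $Z_k$ is $\cF_k$-measurable. We drop the index $n$ from the profiles of $\cT$. Thus
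\[
L(k)=\sum_{j\ge0}\sum_{v\in V_{k-j}}N_j(v),\qquad L^{(d)}(k)=\sum_{j\ge0}\sum_{v\in V_{k-j}}N_j^{(d)}(v).
\]
The letter $C$ denotes constants that do not depend on $n$, $d$ or $k$. The symbols $O_p$ and $o_p$ denote orders in probability. Unless stated otherwise, asymptotic statements about the tree refer to $\PP_n$.

\section{The level sums -- A priori bounds}\label{sec:3}

We first show that nodes of large degree are much rarer in the forests than in the core.

\begin{lem}\label{l:block}
Let $N'=\sum_{j\ge1}N_j^{(d)}$. Then
\[
\E e^{\zeta/4}<\infty,\qquad \E\zeta=\beta,\qquad p_d+\E N'=\beta\mu_d,\qquad \E[N'e^{\zeta/4}]\le C5^{-d}.
\]
Moreover, $p_d/\rho^d$ has a positive finite limit. In particular $\beta\mu_d\sim p_d$ as $d\to\infty$, and $\mu_d\asymp\rho^d$.
\end{lem}

\begin{proof}
For $0<u\le e^{1/4}$ we have $(\rho u)^2<1/5<\rho$, and the definition of $F$ gives
\begin{equation}\label{pgf}
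\E u^\zeta=u\exp\Big(\sum_{i\ge2}\frac{y((\rho u)^i)-y(\rho^i)}i\Big)<\infty,\qquad
\E[N'u^\zeta]=\E[u^\zeta]\sum_{i\ge2}D^{(d)}((\rho u)^i).
\end{equation}
This proves the first and third claims. As $u\uparrow1$, \eqref{tree} gives $\E u^\zeta=y(\rho u)e^{1-y(\rho u)}=1-(\beta+o(1))(1-u)$, so $\E\zeta=\beta$. Next,
\[
\sum_{d\ge1}p_du^{d-1}=\rho\exp\Big(\sum_{i\ge1}\frac{y(\rho^i)u^i}i\Big)
=\frac\rho{1-\rho u}\exp\Big(\sum_{i\ge1}\frac{(y(\rho^i)-\rho^i)u^i}i\Big).
\]
The last exponential is analytic for $|u|<\rho^{-2}$, which yields the limit of $p_d/\rho^d$.

A tree containing a node of degree $d$ has size at least $d$. For $0<x\le1/5$ this gives $P^{(d)}(x)\le(x/\rho)^dp_d\le Cx^d$ and $D^{(d)}(x^i)\le x^{(i-1)d}D^{(d)}(x)$. Since $y(x)\le x/\rho\le3/5$, equation \eqref{RS} implies $D^{(d)}(x)\le Cx^d+\frac34D^{(d)}(x)$. So $D^{(d)}(x)\le Cx^d$, and \eqref{pgf} with $u=e^{1/4}$ proves the fourth claim.
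\end{proof}

The summands of $R^{(d)}(k)$ are not centred, but they can be centred at almost no cost. Define
\begin{equation}\label{g}
f_j=N_j^{(d)}-\mu_dN_j,\qquad \alpha_j=\sum_{i\ge j}\E f_i,\qquad g_j=g_j^{(d)}=f_j+\alpha_{j+1}-\alpha_j\xi .
\end{equation}
Then $\E g_j=0$. By Lemma~\ref{l:block} we have $\alpha_0=0$, $g_0=N_0^{(d)}-p_d$ and $|\alpha_j|\le C\mu_de^{-j/5}$. Set
\begin{equation}\label{sigma}
\sigma_{d,d'}=\frac1\beta\sum_{j\ge0}\E\big[g_j^{(d)}g_j^{(d')}\big],
\end{equation}
and
\[
S(k)=\sum_{j=0}^J\sum_{v\in V_{k-j}}g_j(v),\qquad \Lambda_j(\theta)=\log\E e^{\theta g_j}\ge0,\qquad \Lambda=\sum_{j=0}^J\Lambda_j .
\]
Since $\sum_{v\in V_i}\xi_v=Z_{i+1}$ for $i\ge0$, the corrections in \eqref{g} telescope. If $|\cT|=n$ and all blocks have size at most $J$, then with $i=\min(J,k)$ we get
\begin{equation}\label{SR}
|S(k)-R^{(d)}(k)|=|\alpha_{i+1}|Z_{k-i}\le C\mu_d .
\end{equation}

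\begin{lem}\label{l:cum}
There is $c_0>0$ such that for all $d,j\ge1$
\begin{equation}\label{gj}
\E\big[g_j^2e^{2c_0d|g_j|}\big]\le C5^{-d}e^{-j/10}.
\end{equation}
We have $\sigma_d^2\asymp\mu_d$, and $\sigma_d^2\sim\mu_d$ as $d\to\infty$. Furthermore, uniformly in $d$,
\begin{align}
\Lambda(\theta)&=\Lambda_0(\theta)+O(\theta^25^{-d})\le p_d(e^\theta-1-\theta)+C\theta^25^{-d}&&(|\theta|\le c_0d),\label{Lpoisson}\\
\Lambda''(\theta)&=\beta\sigma_d^2\big(1+O(|\theta|+1/n)\big)&&(|\theta|\le c_0).\label{Lgauss}
\end{align}
\end{lem}

\begin{proof}
A node of degree $d$ in $F$ has $d-1$ children in $F$, so $N'\le2\zeta/d$. Hence $|g_j|\le C(\zeta+\xi)/d$ for $j\ge1$, and we choose $c_0$ such that $2c_0d|g_j|\le(\zeta+\xi)/10$. Also
\[
g_j^2\le C(\zeta N'+\mu_d^2\zeta^2)\ind_{\{\zeta>j\}}+C\mu_d^2e^{-2j/5}(1+\xi)^2 .
\]
Now \eqref{gj} follows from Lemma~\ref{l:block}, the independence of $\xi$ and $F$, and the bounds $\ind_{\{\zeta>j\}}\le e^{(\zeta-j)/10}$ and $\mu_d^2\le C5^{-d}$. It gives $0\le\beta\sigma_d^2-p_d(1-p_d)\le C5^{-d}$, and with it the claims on $\sigma_d$.

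For \eqref{Lpoisson} use $\Lambda_j(\theta)\le\theta^2\E[g_j^2e^{|\theta g_j|}]$ and $\Lambda_0(\theta)=\log(1+p_d(e^\theta-1))-p_d\theta$. For $|\theta|\le c_0$ we have $\sum_j|\Lambda_j'''(\theta)|\le8\sum_j\E[|g_j|^3e^{\theta g_j}]\le C\mu_d$, which together with \eqref{gj} proves \eqref{Lgauss}.
\end{proof}

Conditioning level by level gives, for $|\theta|\le c_0d$,
\begin{equation}\label{mart}
\E\Big[\exp\Big(\theta S(k)-\sum_{j=0}^JZ_{k-j}\Lambda_j(\theta)\Big)\Bigm|\cF_{k-J}\Big]=1 .
\end{equation}
Therefore, for $0<\theta\le c_0d$,
\begin{equation}\label{chernoff}
\PP\big(\pm S(k)\ge x,\ \bar Z_k\le z\bigm|\cF_{k-J}\big)\le\exp\big(-\theta x+z\Lambda(\pm\theta)\big).
\end{equation}

\begin{lem}\label{l:apriori}
Whp the following statements hold for all $k\ge0$ and $d\ge1$:
\begin{itemize}
\item[(i)] all blocks have size at most $J$, and $\big||\cC|-n/\beta\big|\le C\sqrt{n\log n}$;
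\item[(ii)] $|Z_{k+1}-Z_k|\le C(\sqrt{Z_k\log n}+\log n)$;
\item[(iii)] $|R^{(d)}(k)|\le C(\sqrt{\mu_d\bar Z_k\log n}+\log n)$;
\item[(iv)] $|L(k)-\beta Z_k|\le C(\sqrt{\bar Z_k\log n}+\log n)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{crude}, events of $\PP$-probability $O(n^{-2})$ may be discarded. The marks in breadth-first order are an initial segment of an i.i.d.\ sequence. So (i) follows from the exponential tail of $\zeta$ and from Bernstein's inequality for the first $n$ partial sums of the $\zeta_v-\beta$. Statement (ii) is the Poisson tail bound.

For (iii) it suffices to treat $k,d\le n$. For each integer $z\le n$ apply \eqref{chernoff} with $\theta=\min(c_0,\sqrt{\log n/(\mu_dz)})$. By \eqref{Lgauss} we have $z\Lambda(\pm\theta)\le C\log n$, so the bound is at most $n^{-5}$ when $x$ is a large multiple of $\theta^{-1}\log n$. Sum over $k,d,z$ and use \eqref{SR}. The proof of (iv) is the same, starting from $f_j=N_j-\beta\ind_{\{j=0\}}$ in \eqref{g}. Again $\alpha_0=0$, and now $\Lambda(\theta)\le C\theta^2$ for small $\theta$.
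\end{proof}

By R\'enyi and Szekeres \cite{ReSz}, the height of a uniform rooted labelled tree of size $N$, divided by $2\sqrt N$, converges in law to the maximum of a standard excursion. Together with (i) this shows that $\cC$ and $\cT$ have height $O_p(\sqrt n)$, and that
\begin{equation}\label{height}
\PP_n(Z_k=0)\to\PP(\ell(t)=0)\qquad\text{if }k/\sqrt n\to t>0 .
\end{equation}

\section{Strong approximation}\label{sec:4}

Put
\[
m=\frac n\beta,\qquad X_t=\frac{\sqrt n}\beta\,\ell\Big(\frac t{\sqrt n}\Big)=\frac{\sqrt m}2\,l\Big(\frac t{2\sqrt m}\Big),\qquad
A_t=m-\int_0^tX_s\,ds,\qquad X^*=\max_tX_t .
\]
The process $X$ is positive for $t>0$ until $A$ reaches $0$, and it vanishes afterwards. We use two known descriptions of it, both of which can be found, up to scaling, in \cite{Pi}. Pitman's equation states that, until $A$ reaches $0$,
\begin{equation}\label{sde}
dX_t=\Big(1-\frac{X_t^2}{A_t}\Big)dt+\sqrt{X_t}\,dB_t
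\end{equation}
for a Brownian motion $B$. Jeulin's identity states that
\begin{equation}\label{jeulin}
X_t=\exc(m-A_t),
\end{equation}
where $\exc$ is a Brownian excursion of length $m$, that is, the norm of a three-dimensional Brownian bridge. Gaussian tail bounds and a union bound show that whp
\begin{equation}\label{mode}
|\exc(s)-\exc(s')|\le C\sqrt{(1+|s-s'|)\log n}\qquad\text{for all }s,s'\in[0,m].
\end{equation}
On this event
\begin{equation}\label{modX}
|X_t-X_{t'}|\le C\sqrt{\big(1+\max\nolimits_{[t,t']}X\big)\log n}\qquad\text{for }t\le t'\le t+1 .
\end{equation}
This section is devoted to the following theorem.

\begin{thm}\label{t:core}
The marked tree under $\PP_n$ can be coupled with $X$ so that whp
\[
\max_k|Z_k-X_k|\le n^{1/4}(\log n)^{1/3}.
\]
\end{thm}

\subsection*{The upper bound on the rate}
We first deduce Theorem~\ref{t:rate}(a). Since $\ell^*$ is positive and its law does not depend on $n$, Theorem~\ref{t:core} and Lemma~\ref{l:apriori}(iv) give
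\begin{equation}\label{widths}
W_n=(1+o_p(1))\beta Z^*=(1+o_p(1))\,\ell^*\sqrt n .
\end{equation}
Using \eqref{modX} between the levels, they also give $\sup_t|L(t)-\beta X_t|\le C\sqrt{\ell^*\sqrt n\log n}$ whp. Divide by $\sqrt n$ and recall that $\lambda_{n,d}\le\sqrt n$. It remains to add $\max_k|R^{(d)}(k)|/\lambda_{n,d}$, which Lemma~\ref{l:apriori}(iii) bounds as required for all $d$ at once. This proves Theorem~\ref{t:rate}(a), and with it the sufficiency in Theorem~\ref{t:threshold}.

\subsection{The chain of level sizes}

Let $a_k=|\cC|-Z_0-\dots-Z_k$. By the Otter--Dwass formula, $z$ independent Poisson Galton--Watson trees have total size $r$ with probability $\pi(z,r)=\frac zr\PP(\Po(r)=r-z)$. The transition law in the next lemma is the one used in \cite{Pi}.

\begin{lem}\label{l:chain}
Under $\PP_n$ the sequence $(Z_k,a_k)$ is a Markov chain. From a state $(z,a)$ with $a\ge1$,
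\begin{equation}\label{kernel}
Z_{k+1}\text{ has the law of }1+\Bin\Big(a-1,\frac z{a+z}\Big),\quad\text{with mean}\quad z+1-\frac{z(z+1)}{a+z}.
\end{equation}
If $a=0$, then $Z_{k+1}=0$. The sequence $Z_k^2+3a_k$ is a supermartingale.
\end{lem}

\begin{proof}
Given the past and $|\cC|$, the probability of $Z_{k+1}=i$ is proportional to $\pi(i,a)z^i/i!$, hence to $\binom{a-1}{i-1}z^{i-1}a^{a-i}$. This is \eqref{kernel}. Let $\bar z$ be the mean. The variance is at most $\bar z$, and $\bar z\le z+1$ implies $\bar z^2-z^2\le2\bar z$. So $Z_{k+1}^2$ has conditional mean at most $z^2+3\bar z$, while $a_{k+1}$ has conditional mean $a-\bar z$.
\end{proof}

Set $M=\lceil(n\log n)^{1/4}\rceil$. For the first $M$ levels a qualitative argument is enough.

\begin{lem}\label{l:start}
There are a sequence $\eps_n\to0$ and a coupling of $(Z_k,a_k)_{k\le M}$ with $(X_t)_{t\le M}$ such that $|Z_M-X_M|\le\eps_nM$ whp, and
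\[
\max_{k\le M}Z_k+\max_{t\le M}X_t=O_p(M),\qquad a_M-A_M=O_p(M^2).
\]
Moreover, $(m-A_M)/M^2$ converges in law to a positive random variable.
\end{lem}

\begin{proof}
Consider the size-biased chain given by $\hat Z_0=1$ and $\hat Z_{k+1}=1+\Po(\hat Z_k)$. It is a submartingale with mean $k+1$, so $\max_{k\le M}\hat Z_k=O_p(M)$. By the theorems of Kolmogorov and Yaglom \cite[I.9]{AN}, the unconditioned process satisfies $M\PP(Z_M>0)\to2$, and $Z_M/M$ given $Z_M>0$ tends to an exponential variable of mean $1/2$. Hence $\hat Z_M/M$ converges to the law with density $4xe^{-2x}$.

Now condition the core on $|\cC|=N$, where $|N-m|\le CM^2$ by Lemma~\ref{l:apriori}(i). On $\{Z_M>0\}$, the law of $(Z_k)_{k\le M}$ has the following density with respect to that of $(\hat Z_k)_{k\le M}$:
\[
\frac{\pi(z,r)}{z\,\pi(1,N)}=\frac{N\,\PP(\Po(r)=r-z)}{r\,\PP(\Po(N)=N-1)},\qquad z=\hat Z_M,\quad r=N-\sum_{k<M}\hat Z_k .
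\]
This tends to $1$ in probability, since $z=o_p(\sqrt n)$ and $N-r=o_p(n)$. So the two laws are at total variation distance $o(1)$.

Similarly, $\exc$ on $[0,n^{3/4}]$ is at total variation distance $o(1)$ from a three-dimensional Bessel process. The time change \eqref{jeulin} turns that process into the solution of $d\hat X=dt+\sqrt{\hat X}\,dB$ with $\hat X_0=0$, and by time $M$ only a part of length $O_p(M^2)$ has been used. The process $4\hat X$ is a squared Bessel process of dimension $4$. Thus the law of $(\hat X_{Mt}/M)_t$ does not depend on $M$, and $\hat X_M/M$ has density $4xe^{-2x}$. So $Z_M/M$ and $X_M/M$ have the same weak limit and can be coupled as claimed. The other statements follow from the two comparisons.
\end{proof}

\subsection{One step of the diffusion}

We fix the parameters
\[
\delta=\Big(\eps_n^2+\frac{\sqrt n}{M^2}\Big)^{1/2},\qquad Q=\delta^{-1/10},\qquad \kappa=\frac{Q^2}M,\qquad A_*=Q^4M^2 .
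\]
Thus $\delta\to0$, $Q\to\infty$ and $Q=O((\log n)^{1/40})$. Let $T$ be the infimum of the times $t\ge M$ at which one of the following holds:
\begin{equation}\label{stop}
A_t\le A_*,\qquad t\ge Q\sqrt n,\qquad X_t^2\ge A_t\log^2n,\qquad X_t\le M/Q,\qquad X_t\le X_{\lfloor t\rfloor}/2 .
\end{equation}

\begin{lem}\label{l:T}
Whp $T>M$ and $A_T=A_*$. Consequently $\max_{t\ge T}X_t=O_p(Q^2M)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:start}, whp $A_*<A_M\le m-M^2/Q$. We exclude the last four conditions in \eqref{stop} for as long as $A_t\ge A_*$. The lifetime of $X$ is $O_p(\sqrt n)$, which excludes the second condition. The third is excluded by \eqref{mode} with $s'=m$.

The law of $\exc$ on $[0,m/2]$ has a bounded density with respect to that of a three-dimensional Bessel process. The latter visits $[0,x]$ after time $s$ with probability at most $x/\sqrt s$. By symmetry, $\PP(\min_{[s,m-s]}\exc\le x)\le Cx/\sqrt s$. With $s=M^2/Q$ and $x=M/Q$ this excludes the fourth condition, and \eqref{modX} then excludes the fifth. Finally, the maximum of $\exc$ on $[m-A_*,m]$ is $O_p(\sqrt{A_*})$.
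\end{proof}

We sample $(Z_k,a_k)_{k\le M}$ given $(X_t)_{t\le M}$ according to Lemma~\ref{l:start}, using independent auxiliary randomness. For $t\ge M$ let $\cG_t$ be generated by $X$, $B$ and all auxiliary randomness used up to time $t$. Then $B$ has Brownian increments with respect to $(\cG_t)$. Write $\E_k=\E[\,\cdot\mid\cG_k]$.

Let $X'$ agree with $X$ up to time $T$. If $T>M$, continue it by \eqref{sde} with both coefficients frozen at their values at time $T$.

\begin{lem}\label{l:step}
Let $k\ge M$ be an integer and $t\in[k,k+1]$. On $\{k<T\}$,
\[
\E_k\big(\sqrt{X_{t\wedge T}}-\sqrt{X_k}\big)^2\le C,\qquad
\E_k\Big(\frac{X_{t\wedge T}^2}{A_{t\wedge T}}-\frac{X_k^2}{A_k}\Big)^2\le C\,\frac{X_k}{A_k}\log^2n=o(1).
\]
\end{lem}

\begin{proof}
Put $s=t\wedge T$. Up to time $T$ the drift in \eqref{sde} lies in $[-\log^2n,1]$. Hence $\E_kX_s\le X_k+1$, and $\E_k(X_s-X_k)^2\le C(X_k+\log^4n)\le CX_k$. Division by $X_k$ gives the first bound. Up to time $T$ we also have $X/\sqrt A\le\log n$, so $\sqrt A$ decreases at rate at most $\log n$. Therefore
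\[
\Big|\frac{X_s}{\sqrt{A_s}}-\frac{X_k}{\sqrt{A_k}}\Big|\le\frac{|X_s-X_k|+\log^2n}{\sqrt{A_k}} .
\]
Multiplying by $2\log n$ bounds the difference of the squares and gives the second claim.
\end{proof}

Let $G_k=B_{k+1}-B_k$ and $h_k=\E_k[X'_{k+1}-X_k]$. By Lemma~\ref{l:step} and It\^o's isometry, on $\{k<T\}$ we have
\begin{equation}\label{Xstep}
\begin{gathered}
X'_{k+1}=X_k+h_k+\sqrt{X_k}\,G_k+r_k,\qquad \E_kr_k=0,\qquad \E_kr_k^2\le C,\\
\Big(h_k-1+\frac{X_k^2}{A_k}\Big)^2\le C\,\frac{X_k}{A_k}\log^2n .
\end{gathered}
\end{equation}
In particular $|h_k|\le C\log^2n$. We record one more consequence for Section~\ref{sec:5}.

\begin{lem}\label{l:rough}
Whp $\max_k|X_{k+1}-2X_{k+1/2}+X_k|\ge\frac14\sqrt{X^*\log n}$.
\end{lem}

\begin{proof}
The variables $G_k'=B_{k+1}-2B_{k+1/2}+B_k$ are independent and standard normal. For $M\le k<T$, Lemma~\ref{l:step} shows that the corresponding second difference of $X'$ equals $\sqrt{X_k}G_k'+r_k'$ with $\E_k(r_k')^2\le C$. As $T\le Q\sqrt n$, we get $\max_k(r_k')^2=O_p(Q\sqrt n)=o_p(X^*\log n)$.

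Outside $[M,T]$ the process $X$ is uniformly $o_p(\sqrt n)$. By continuity of $\ell$, whp there are $\lceil n^{1/3}\rceil$ consecutive integers $k$ with $[k,k+1]\subset[M,T]$ and $X_k\ge X^*/2$. Since $\PP(|G_k'|\ge\frac12\sqrt{\log n})=n^{-1/8+o(1)}$, whp every run of this length in $[0,n]$ contains an index with $|G_k'|\ge\frac12\sqrt{\log n}$.
\end{proof}

\subsection{The controlled chain}

We need Rio's bound \cite{Rio}: a sum of independent centred variables $Y_i$ with total variance $v$ has squared quadratic Wasserstein distance at most $Cv^{-1}\sum\E Y_i^4$ from the centred normal law of variance $v$. The quantile coupling attains this distance. So if a binomial variable $Y$ of variance $v$ is the quantile transform of a standard normal variable $G$, then
\begin{equation}\label{rio}
\E\big(Y-\E Y-\sqrt v\,G\big)^2\le C .
\end{equation}

We define a process $(\tilde Z_k,\tilde a_k)$ which equals $(Z_k,a_k)$ for $k\le M$ and always satisfies $\tilde a_{k+1}=\tilde a_k-\tilde Z_{k+1}$. Put $\Delta_k=\tilde Z_k-X'_k$. If $|\Delta_M|>\eps_nM$, let $U=M$. Otherwise let $U$ be the first integer $k\ge M$ with
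\begin{equation}\label{U}
k\ge T\qquad\text{or}\qquad|\Delta_k|>\frac M{2Q}\qquad\text{or}\qquad|\tilde a_k-A_k|>QM^2 .
\end{equation}
For $M\le k<U$, let $\tilde Z_{k+1}-1$ be the quantile transform of $G_k$ with law $\Bin(\tilde a_k-1,\tilde p_k)$, where $\tilde p_k$ is determined by
\begin{equation}\label{control}
\E_k\tilde Z_{k+1}=\tilde Z_k+h_k-\kappa\Delta_k .
\end{equation}
From time $U$ on, the process follows the transition law of Lemma~\ref{l:chain}, with fresh randomness.

For $M\le k<U$ we have $|\Delta_k|\le X_k/2$ and $|\tilde a_k/A_k-1|\le Q^{-3}$. So for large $n$ the required binomial mean lies in $[X_k/3,2X_k]$, and $\tilde p_k\asymp X_k/A_k=o(1)$ is indeed a probability. The conditional variance of $\tilde Z_{k+1}$ is $v_k=X_k+O(|\Delta_k|+\log^2n)$.

\begin{lem}\label{l:track}
We have $\max_{k\ge0}|\tilde Z_k-X_k|=O_p(Q^2M)$.
\end{lem}

\begin{proof}
Use \eqref{Xstep}, \eqref{rio}, \eqref{control} and $(\sqrt{v_k}-\sqrt{X_k})^2\le(v_k-X_k)^2/X_k$. For $M\le k<U$ they give
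\begin{equation}\label{rec}
\Delta_{k+1}=(1-\kappa)\Delta_k+\eta_k,\qquad \E_k\eta_k=0,\qquad
\E_k\eta_k^2\le C+C\frac{\Delta_k^2}{X_k}\le C+\frac{C\kappa}Q\Delta_k^2 .
\end{equation}
Thus $\E_k\Delta_{k+1}^2\le(1-\kappa)\Delta_k^2+C$ for large $n$. Summing up to $U\le Q\sqrt n+1$ yields
\begin{equation}\label{energy}
\kappa\,\E\sum_{k=M}^{U-1}\Delta_k^2\le\eps_n^2M^2+CQ\sqrt n\le CQ\delta^2M^2 .
\end{equation}
By \eqref{rec} it follows that $\E\sum_{k=M}^{U-1}\eta_k^2\le CQ\delta^2M^2$ as well. Let $H_k=\sum_{j=M}^{k-1}\eta_j$ and $H^*=\max_{M\le k\le U}|H_k|$. Doob's inequality gives $H^*=O_p(\sqrt Q\,\delta M)$. For $M\le k\le U$, the recursion \eqref{rec} implies
\[
|\Delta_k|\le|\Delta_M|+2H^*,\qquad \kappa\sum_{j=M}^{k-1}\Delta_j=\Delta_M-\Delta_k+H_k ,
\]
where the inequality comes from solving the recursion and summing by parts. Hence, uniformly in $M\le k\le U$,
\begin{equation}\label{Dsmall}
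\Delta_k=o_p(M/Q),\qquad \sum_{j=M+1}^k\Delta_j=o_p(M^2).
\end{equation}

If in addition $k<T$, then
\[
\tilde a_k-A_k=a_M-A_M-\sum_{j=M+1}^k\Delta_j-\int_M^k(t-\lfloor t\rfloor)\,dX_t .
\]
The martingale part of the integral has quadratic variation at most $m$. By \eqref{jeulin}, its drift part is bounded in absolute value by $T+\int_0^m\exc(m-s)s^{-1}ds$. This is $O_p(Q\sqrt n)=o_p(M^2)$, because $\E\,\exc(m-s)^2\le3s$. So $\tilde a_k-A_k=O_p(M^2)$ uniformly in these $k$. Together with \eqref{Dsmall}, this shows that whp neither of the last two conditions in \eqref{U} stops the construction before time $T$. Thus $U=\lceil T\rceil$ whp.

By Lemma~\ref{l:T} and \eqref{Dsmall} we now have $X'_U=X_T+O_p(\sqrt{X_T}+\log^2n)$ and $\tilde Z_U=O_p(Q^2M)$. Moreover, whp $\tilde a_U\le A_{U-1}+QM^2\le3A_*$. The maximal inequality for the nonnegative supermartingale of Lemma~\ref{l:chain} gives $\max_{k\ge U}\tilde Z_k=O_p(Q^2M)$. The same bound holds for $X$ by Lemma~\ref{l:T}. The levels $k\le M$ are covered by Lemma~\ref{l:start}.
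\end{proof}

\begin{lem}\label{l:entropy}
The laws of $(\tilde Z_k,\tilde a_k)_{k\ge0}$ and $(Z_k,a_k)_{k\ge0}$ are at total variation distance $o(1)$.
\end{lem}

\begin{proof}
By Pinsker's inequality it suffices to show that the relative entropy $\mathcal H$ of the first law with respect to the second tends to $0$. The controlled transition differs from \eqref{kernel} only for $M\le k<U$, where the means differ by
\[
u_k=h_k-\kappa\Delta_k-1+\frac{\tilde Z_k(\tilde Z_k+1)}{\tilde a_k+\tilde Z_k}.
\]
The relative entropy of $\Bin(N,\tilde p)$ with respect to $\Bin(N,p)$ is at most $(N\tilde p-Np)^2/(Np(1-p))$. In our case this is at most $Cu_k^2/X_k$. We apply the chain rule for relative entropy. By convexity, conditioning on $\cG_k$ instead of the past of $(\tilde Z,\tilde a)$ can only increase its terms. Hence
\[
\mathcal H\le C\,\E\sum_{k=M}^{U-1}u_k^2/X_k .
\]
For these $k$, the definitions \eqref{stop} and \eqref{U} give
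\[
\frac{\tilde Z_k(\tilde Z_k+1)}{\tilde a_k+\tilde Z_k}-\frac{X_k^2}{A_k}
=O\Big((|\Delta_k|+\log^2n)\frac{X_k}{A_k}+QM^2\frac{X_k^2}{A_k^2}\Big).
\]
Since $|\Delta_k|+\log^2n\le M$, we obtain from \eqref{Xstep} that
\[
\frac{u_k^2}{X_k}\le C\frac{\kappa^2Q}M\Delta_k^2+C\psi(X_k,A_k),\qquad
\psi(x,a)=\frac{\log^2n}a+\frac{M^2x}{a^2}+\frac{Q^2M^4x^3}{a^4}.
\]
By \eqref{energy}, the first terms have expected sum $O(Q^4\delta^2)=o(1)$.

Each $\psi(X_k,A_k)$ with $M\le k<T$ is $O(\log^3n/M)$, so we may discard the last such $k$. For the others, $\psi(X_k,A_k)\le8\psi(X_t,A_t)$ for $t\in[k,k+1)$, by the last condition in \eqref{stop}. Substituting $s=A_t$ and using \eqref{jeulin}, we find
\begin{align*}
\E\int_M^T\psi(X_t,A_t)\,dt
&\le\int_{A_*}^m\Big(\frac{Q\log^2n}{Ms}+\frac{M^2}{s^2}+\frac{Q^2M^4\,\E\,\exc(m-s)^2}{s^4}\Big)ds\\
&\le C\Big(\frac{Q\log^3n}M+Q^{-4}+Q^{-6}\Big)=o(1).\qedhere
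\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}]
By Lemma~\ref{l:entropy} we can realize the true chain on an extension of the probability space so that it equals the controlled one whp. Then we sample the marked tree given the chain. Lemma~\ref{l:track} finishes the proof, because $Q^2M=o(n^{1/4}(\log n)^{1/3})$.
\end{proof}

\rem The proof applies equally to uniform rooted labelled trees of size $m$.

\section{Extreme levels}\label{sec:5}

\subsection{Two transfer lemmas}

The factor $n^{3/2}$ in \eqref{crude} is too large for sharp constants. The next two lemmas show that, for rare events, the conditioned tree behaves like $n^{1/2+o(1)}$ independent levels. In both, $w>0$ and $\eps\in(0,1/2)$ are fixed, and
\[
z=w\sqrt n/\beta .
\]
We call level $k$ \emph{thick} if $\bar Z_k\ge n^{1/2-\eps/4}$, and \emph{thin} otherwise.

\begin{lem}\label{l:upper}
Suppose that $0<\theta\le c_0d$ and $\theta x-z\Lambda(\pm\theta)\ge(\frac12+\eps)\log n$. Then
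\[
\PP_n\big(Z^*\le z,\ \pm S(k)\ge x\text{ for some thick }k\big)\to0 .
\]
\end{lem}

\begin{proof}
Let $s=\frac12n^{1/2-\eps/4}$. By Lemma~\ref{l:apriori}(ii) and the bound on the height, whp every thick level satisfies $Z_{k-J}\ge s$, $Z_{k+1}\ge s$ and $k\le\sqrt n\log n$. Markov's inequality gives $\PP(Z_{k-J}\ge s)\le1/s$. Given $\cF_{k-J}$, the event in \eqref{chernoff} has probability at most $n^{-1/2-\eps}$. Given $\cF_{k+1}$ with $Z_{k+1}\ge s$, the event $|\cT|=n$ has probability at most $C/s^2$, by \eqref{llt}. So by \eqref{crude} the probability in question is at most
\[
o(1)+Cn^{3/2}\cdot\sqrt n\log n\cdot s^{-3}n^{-1/2-\eps}=o(1)+O(n^{-\eps/4}\log n).\qedhere
\]
\end{proof}

\begin{lem}\label{l:lower}
Let $j\in\{0,J\}$. Suppose that events $E_k\in\cF_{k+1}$ satisfy $\PP(E_k\mid\cF_{k-j})\ge n^{\eps-1/2}$ on $\{z\le Z_{k-j}\le2z\}$. Then
\[
\PP_n\big((1+\eps)z\le Z^*\le2z,\ \text{no }E_k\text{ occurs}\big)\to0 .
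\]
\end{lem}

\begin{proof}
Call a positive multiple $k$ of $J+1$ a trial if $z\le Z_{k-j}\le2z$. Suppose that $(1+\eps)z\le Z^*\le2z$. By Theorem~\ref{t:core} and the uniform continuity of $\ell$, outside an event of probability $o(1)$ the $\lfloor\sqrt n/\log n\rfloor$ levels following a widest level of the core all have size at least $z$. Then there are at least $r=\lfloor\sqrt n/(2\log^3n)\rfloor$ trials.

The $\sigma$-field $\cF_{k-j}$ determines whether $k$ is a trial, and also the outcomes of all earlier trials. So the $\PP$-probability that there are $r$ trials and the first $r$ all fail is at most $(1-n^{\eps-1/2})^r=o(n^{-3/2})$. Now apply \eqref{crude}.
\end{proof}

By \eqref{widths}, $\beta Z^*/\sqrt n$ converges in law to $\ell^*\in(0,\infty)$. Thus, outside an event of arbitrarily small probability, finitely many values of $w$ suffice to enclose $Z^*$ between two numbers of the form $z$ whose ratio is as close to $1$ as we wish. It is therefore enough to prove upper bounds on $\{Z^*\le z\}$ and lower bounds on $\{(1+\eps)z\le Z^*\le2z\}$, for each fixed $w$ and all small $\eps$. We use this reduction throughout the section.

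\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{t:max}]
By \eqref{SR} and \eqref{widths} we may replace $R^{(d)}$ by $S$ and $W_n$ by $\beta Z^*$.

For the upper bound take $x=(1+\eps)\sqrt{\beta\sigma_d^2z\log n}$ and $\theta=x/(\beta\sigma_d^2z)$. Condition \eqref{range} gives $\theta\to0$. By \eqref{Lgauss},
\[
\theta x-z\Lambda(\pm\theta)\sim\tfrac12(1+\eps)^2\log n,
\]
so Lemma~\ref{l:upper} covers the thick levels. On thin levels $|R^{(d)}(k)|=o(x)$ by Lemma~\ref{l:apriori}(iii).

For the lower bound work under $\PP$, given $\cF_{k-J}$ with $Z_{k-J}=z'\in[z,2z]$. All estimates below are uniform in $k$ and $z'$. Put $\theta=\pm(1-\eps)\sqrt{\log n/(\beta\sigma_d^2z')}$, so that $\theta\to0$. Let $\PP^\theta$ be the measure whose density is the exponential in \eqref{mart}. Under $\PP^\theta$, given the earlier levels, the marks in level $k-j$ are independent, with density $e^{\theta g_j-\Lambda_j(\theta)}$ with respect to the original law.

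By \eqref{gj} and the Cauchy--Schwarz inequality, the offspring numbers in level $k-j$ have mean $1+O(|\theta|e^{-j/20})$ and bounded variance under $\PP^\theta$. The products of these means are $1+o(1)$. The level sizes divided by these products form a martingale with variance $O(Jz')$. Hence Doob's inequality gives $\max_{0\le j\le J}|Z_{k-j}/z'-1|\to0$ in $\PP^\theta$-probability.

Furthermore, $S(k)-\sum_jZ_{k-j}\Lambda_j'(\theta)$ is centred under $\PP^\theta$ and has variance $O(z'\mu_d)$. All $\Lambda_j(\theta)$ and $\theta\Lambda_j'(\theta)$ are nonnegative. So \eqref{Lgauss} shows that, in $\PP^\theta$-probability,
\[
\frac{\theta S(k)}{\log n}\to(1-\eps)^2,\qquad
\frac1{\log n}\sum_{j=0}^JZ_{k-j}\Lambda_j(\theta)\to\frac{(1-\eps)^2}2 .
\]
Undoing the change of measure gives
\[
\PP\Big(\pm S(k)\ge(1-2\eps)\sqrt{\beta\sigma_d^2z\log n}\Bigm|\cF_{k-J}\Big)\ge n^{-(1-\eps)^2/2-o(1)} .
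\]
Lemma~\ref{l:lower}, with $j=J$ and $\eps/2$ in place of $\eps$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}(b)]
Fix any coupling and put $\omega=\sqrt{\ell^*\log n/\lambda}$. The function $\ell_n^{(d)}$ is affine between consecutive multiples of $n^{-1/2}$. Lemma~\ref{l:rough} concerns only the law of $\ell$, and it gives $\|\ell_n^{(d)}-\ell\|\ge\frac1{16}\sqrt{\mu_d}\,\omega$ whp. This settles the case $d\le d_0$, for any absolute constant $d_0$.

For large $d$ we use the jumps of the profile. Under $\PP$ and given $\cF_k$, the difference $L^{(d)}(k)-L^{(d)}(k-1)$ is a constant plus a $\Bin(Z_k,p_d)$ variable. Let $Z_k\in[z,2z]$. By \eqref{range} and Stirling's formula, this binomial variable exceeds its mean by $\frac12\sqrt{\log n}$ standard deviations with probability $n^{-1/8+o(1)}$, and the same holds for the lower tail. Whatever the constant is, we get
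\[
\PP\Big(|L^{(d)}(k)-L^{(d)}(k-1)|\ge\tfrac12\sqrt{zp_d(1-p_d)\log n}\Bigm|\cF_k\Big)\ge n^{-1/8-o(1)} .
\]
By Lemma~\ref{l:lower} there is an absolute constant $c_1>0$ such that whp one of these differences has modulus at least $c_1\sqrt{\mu_dW_n\log n}$.

Consider the event $\|\ell_n^{(d)}-\ell\|\le c_1\omega/4$. On it $W_n/\sqrt n=\ell^*+o_p(1)$, by Lemma~\ref{l:apriori}(iii) and \eqref{range}. Hence $\ell_n^{(d)}$ has an increment of modulus at least $(c_1-o_p(1))\omega$ over an interval of length $n^{-1/2}$. But by \eqref{modX}, on the same event all such increments are at most $(c_1/2+C\sqrt{\mu_d})\omega$, up to probability $o(1)$. Choose $d_0$ such that $C\sqrt{\mu_d}\le c_1/4$ for $d>d_0$. Then the event has probability $o(1)$.
\end{proof}

\subsection{At and beyond the threshold}

\begin{proof}[Proof of Theorem~\ref{t:width}]
In all three cases $\lambda=O(\log n)$, so $d\ge\frac13\log n$ for large $n$. We first show that for each fixed $\alpha'>0$, whp
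\begin{equation}\label{thin}
L^{(d)}(k)\le C(\alpha')\qquad\text{for all $k$ with }\mu_d\bar Z_k\le n^{-\alpha'} .
\end{equation}
Take $\theta=\min(c_0d,\alpha'\log n)$ and $x=3\theta^{-1}\log n=O(1)$. By \eqref{Lpoisson} we have $\Lambda(\theta)\le C\mu_dn^{\alpha'}$. So \eqref{chernoff}, with $n^{-\alpha'}/\mu_d$ in place of $z$, gives the bound $Cn^{-3}$. Sum over $k<n$ and use \eqref{crude} and \eqref{SR}. On the levels in question $\mu_dL(k)=o(1)$ by Lemma~\ref{l:apriori}(iv), and \eqref{thin} follows. With $\alpha'=\alpha/2$ this proves (c). With $\alpha'=\eps/5$ it disposes of the thin levels in (a) and (b).

For the upper bounds we use that, on $\{Z^*\le z\}$ and the event of Lemma~\ref{l:apriori},
\[
L^{(d)}(k)\le S(k)+(w+o(1))\lambda .
\]
For the lower bounds we count core nodes only. Note that $zp_d\sim w\lambda$. On $\{Z_k\ge z\}$ we have, for integers $i=O(\log n)$,
\begin{equation}\label{polower}
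\PP\big(L^{(d)}(k)\ge i\bigm|\cF_k\big)\ge\PP\big(\Bin(\lceil z\rceil,p_d)=i\big)\sim e^{-zp_d}\frac{(zp_d)^i}{i!}.
\end{equation}

(a) For $u>w$ put $I(u)=u\log(u/w)-u+w$. With $\theta=\log(u/w)$ and $x=(u-w)\lambda$, estimate \eqref{Lpoisson} gives $\theta x-z\Lambda(\theta)\ge(\gamma I(u)-o(1))\log n$. If $u>\Phi_\gamma(w)$, then $\gamma I(u)>1/2$, and Lemma~\ref{l:upper} yields $W_n^{(d)}\le(u+o(1))\lambda$.

For $i=\lceil u\lambda\rceil$ the right side of \eqref{polower} is $n^{-\gamma I(u)+o(1)}$. If $w<u<\Phi_\gamma(w)$, then Lemma~\ref{l:lower} yields $W_n^{(d)}\ge u\lambda$. The claim follows from the continuity of $\Phi_\gamma$ and \eqref{widths}.

(b) Put $\nu=\log(\lambda^{-1}\log n)$ and $x_0=\log n/(2\nu)$. Then $\nu\to\infty$, $\nu=o(d)$, $x_0\to\infty$ and $\lambda=o(x_0)$. With $\theta=(1-\eps)\nu$ we have $z\Lambda(\theta)=O(\lambda e^\theta)=o(\log n)$. Hence, for small $\eps$, Lemma~\ref{l:upper} applies with $x=(1+4\eps)x_0$.

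For $i=\lceil(1-4\eps)x_0\rceil$ and large $n$ we have $i/(zp_d)\le e^\nu$. Since $i!\le i^i$, the right side of \eqref{polower} is at least $e^{-zp_d-i\nu}=n^{2\eps-1/2-o(1)}$, and Lemma~\ref{l:lower} applies. Thus $W_n^{(d)}/x_0\pto1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Sufficiency was shown in Section~\ref{sec:4}. Conversely, suppose that $\ell_n^{(d)}\wto\ell$. Since the height is $O_p(\sqrt n)$, this implies $W_n^{(d)}/\lambda\wto\ell^*$. If \eqref{range} fails, then along a subsequence one of three cases occurs.

If $\lambda/\log n\to\gamma\in(0,\infty)$, the limit is $\Phi_\gamma(\ell^*)$. This exceeds $\ell^*$ almost surely and so has a different law. If $1/\log n\le\lambda=o(\log n)$, then $W_n^{(d)}/\lambda\pto\infty$ by Theorem~\ref{t:width}(b). If $\lambda<1/\log n$, then $W_n^{(d)}/\lambda$ takes values in $\{0\}\cup[\log n,\infty)$. Each case contradicts $W_n^{(d)}/\lambda\wto\ell^*$.
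\end{proof}

\section{The Joint Distribution of Several Degrees}\label{sec:6}

We now prove Theorem~\ref{t:level}. Let $k=\lfloor t\sqrt n\rfloor$ and $z=Z_{k-J}$. Let $r$ be $n$ minus the total size of the blocks of the core nodes in the levels less than $k-J$. Both $z$ and $r$ are $\cF_{k-J}$-measurable. For $\eta>0$ let $\Omega_\eta$ be the event that $\eta\le z/\sqrt n\le1/\eta$ and $r\ge\eta n$. We first remove the conditioning on the size.

\begin{lem}\label{l:window}
We have $\lim_{\eta\to0}\limsup_n\PP_n(\{z>0\}\setminus\Omega_\eta)=0$. Uniformly on $\Omega_\eta$, the laws of the marks in the levels $k-J,\dots,k$ under $\PP_n(\,\cdot\mid\cF_{k-J})$ and under $\PP(\,\cdot\mid\cF_{k-J})$ are at total variation distance $o(1)$.
\end{lem}

\begin{proof}
Under $\PP_n$ we have $r\ge\sum_{i\ge k}Z_i$. So Theorem~\ref{t:core} and the continuity of $\ell$ give
\[
\lim_{\eta\to0}\liminf_n\PP_n(\Omega_\eta)\ge\PP(\ell(t)>0).
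\]
By \eqref{height} the right side is the limit of $\PP_n(z>0)$. This proves the first claim.

The density of the first law with respect to the second is $q(Z_{k+1},r')/q(z,r)$, where $r-r'$ is the total size of the blocks of the core nodes in the levels $k-J,\dots,k$. Under the second law, $Z_{k+1}=z+O_p(\sqrt{Jz})$ and $r-r'=O_p(Jz)=o_p(n)$. On $\Omega_\eta$ the ratio $r/z^2$ stays in a compact subset of $(0,\infty)$. By \eqref{llt} the density therefore tends to $1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:level}]
Put $w=\beta z/\sqrt n$. By Lemma~\ref{l:apriori} and Theorem~\ref{t:core}, $L(k)/\sqrt n-w\pto0$ and $w\wto\ell(t)$. If $z=0$ and all blocks have size at most $J$, then level $k$ of $\cT$ is empty, in agreement with the claimed limits. By Lemma~\ref{l:window} and \eqref{SR}, it remains to find the limit law of $S(k)$ under $\PP(\,\cdot\mid\cF_{k-J})$ when $w$ tends to a limit $w_0\in(0,\infty)$.

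Take the marks in each level to be an initial segment of an infinite i.i.d.\ sequence. Define $S^\circ$ like $S(k)$, but using exactly the first $z$ marks of each of the $J+1$ sequences. Then
\[
\E(S(k)-S^\circ)^2=\sum_{j=0}^J\E|Z_{k-j}-z|\;\E g_j^2\le C\mu_d\sqrt{Jz}=o(\lambda),
\]
so we may replace $S(k)$ by $S^\circ$. We have $\log\E e^{\theta S^\circ}=z\Lambda(\theta)$.

If $\lambda\to\infty$, then \eqref{Lgauss} gives $z\Lambda(s/(\sigma_dn^{1/4}))\to w_0s^2/2$ for every real $s$. This proves (b).

If $\lambda\to\lambda_0<\infty$, then $d\to\infty$, and \eqref{Lpoisson} gives $z\Lambda(\theta)\to\lambda_0w_0(e^\theta-1-\theta)$ for every real $\theta$. So $S^\circ$ tends to a centred Poisson variable with parameter $\lambda_0w_0$. Adding $\mu_dL(k)=\lambda_0w+o_p(1)$ proves (c).

For fixed degrees $d_1,\dots,d_h$, the vector of the corresponding sums $S^\circ$ is a sum of $z$ i.i.d.\ centred vectors. By \eqref{gj}, each of these converges in $L^2$, as $J\to\infty$, to a vector with covariance matrix $\beta(\sigma_{d_i,d_j})$. The multivariate central limit theorem gives the limit in (a).

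Finally, each term of the series \eqref{sigma} contributes a positive semidefinite matrix. The first term contributes the matrix with entries $\beta^{-1}(p_{d_i}\ind_{\{i=j\}}-p_{d_i}p_{d_j})$. It is positive definite, because all $p_{d_i}$ are positive and their sum is less than $1$.
\end{proof}

\end{document}
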